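# A SHORT PROOF OF THE ORACLE INEQUALITY FOR DYNAMIC NETWORK MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky (2019) proved an oracle inequality for a penalized least squares estimator of the connection probabilities in the Dynamic Stochastic Block Model (DSBM). We give a half-page, self-contained proof of this theorem, for the same estimator and penalty and with smaller remainder terms. The proof writes the maximum of a Gaussian function as its integral, so that the noise is only ever tested against a fixed vector. The bounds in probability and in expectation then follow from one exponential moment. As a complement, we derive all three terms of the matching lower bound from one counting lemma, without packing sets.

## 1. Introduction

Many networks are observed repeatedly, and their community structure may change between observations. Consider an undirected graph on $n\ge2$ nodes recorded at $L$ time instants. The edge indicators $\mathbf B_{i,j,l}$, $i<j$, $1\le l\le L$, are independent Bernoulli variables with means $\mathbf\Lambda_{i,j,l}$. The tensor $\mathbf\Lambda$ is symmetric in $(i,j)$ and vanishes for $i=j$. In the DSBM, each node belongs at each instant to one of $m$ classes, and $\mathbf\Lambda_{i,j,l}=\mathbf G_{k,k',l}$ whenever distinct nodes $i,j$ are in classes $k,k'$ at time $l$.

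For $L=1$, minimax rates and oracle inequalities were found by Gao, Lu and Zhou (2015) and Klopp, Tsybakov and Verzelen (2017). The dynamic case was treated by Pensky (2019). Her main result, Theorem 1 of that paper, is an oracle inequality from which her upper bounds for the smooth DSBM and for dynamic graphons are deduced. Its proof splits the stochastic error into three terms. It applies Hoeffding's inequality to two of them and the quadratic form inequality of Hsu, Kakade and Zhang (2012) to the third, takes two union bounds, and integrates the tail.

The theorem belongs to model selection in the sense of Birgé and Massart (2001), where shorter arguments are available. The shortest we know are of the kind found in Giraud (2015), Rigollet (2015) and, for affine models with Gaussian noise, Wang (2026, Lemma S.6.1). They reduce the error to norms of projections of the noise and control those norms by a separate deviation bound, obtained from a net, from concentration or from a chi-square moment.

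The objective of this paper is to remove both the reduction and the deviation bound. We exponentiate the inequality that defines the estimator and integrate over each model. The only probabilistic input left is $\mathbb E e^{u\xi}\le e^{u^2/8}$ for a centered Bernoulli variable $\xi$.

The ingredients are classical, and our contribution is the way they are combined. Bounding an exponential moment of the loss by a weighted sum over candidates goes back to Barron and Cover (1991). Replacing a maximum by an integral is the method of mixtures of Robbins and Siegmund (1970), surveyed by de la Peña, Klass and Lai (2007). The same Gaussian integral underlies the inequality of Hsu *et al.* (2012). Keeping a negative quadratic term inside the maximum is the offset device of Liang, Rakhlin and Sridharan (2015). Closest in spirit is the treatment of the $\ell_0$ penalty in Gaussian regression by Chatterjee and Barron (2014). They also integrate over each model, but in addition they use a discretization and a chi-square moment.

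Sections 2 and 3 describe the model and the estimator. Section 4 states the oracle inequality, Section 5 the complementary lower bound, and Section 6 some extensions. All proofs are in Section 7. The proof of the oracle inequality is contained entirely in Section 7.1.

## 2. Notation and data structures

### 2.1. Notation

We write $\|\cdot\|$ for the Euclidean norm of a vector, matrix or tensor, $|J|$ for the size of a set $J$, and $[x]$ for the integer part of $x$. The vector $\mathbf d_{(J)}$ agrees with $\mathbf d$ on $J$ and vanishes elsewhere. The all-ones vector is $\mathbf 1$ and the first basis vector is $\mathbf e_1$. We set $0\log(x/0)=0$.

### 2.2. Vectorization of the model

We follow Pensky (2019). Let $N=n(n-1)/2$ and $M=m(m+1)/2$. List the entries with $i<j$ of $\mathbf B$ and of the true tensor $\mathbf\Lambda^*$ as vectors $\mathbf a,\boldsymbol\theta^*\in\mathbb R^{NL}$, and put $\boldsymbol\xi=\mathbf a-\boldsymbol\theta^*$.

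A *clustering* assigns one of $m$ classes to every node at every instant; classes may be empty. We represent it by a matrix $\mathbf C\in\{0,1\}^{NL\times ML}$. Row $(i,j,l)$ of $\mathbf C$ has a single 1, in column $(k,l)$, where $k$ is the unordered pair of classes of $i$ and $j$ at time $l$.

Arrange the values $\mathbf G_{k_1,k_2,l}$, $k_1\le k_2$, into a matrix $\mathbf Q\in\mathbb R^{M\times L}$. Fix an orthogonal $L\times L$ matrix $\mathbf H$ and set $\mathbf D=\mathbf Q\mathbf H^T$, $\mathbf d=\mathrm{vec}(\mathbf D)$ and $\mathbf W=\mathbf H\otimes\mathbf I_M$. The vector of connection probabilities of the DSBM is then $\mathbf C\mathbf W^T\mathbf d$.

## 3. Assumptions and estimation for the DSBM

For $m=1,\dots,n$, let $\mathcal C(m,n,L)$ be any set of clusterings such that

$$\log|\mathcal C(m,n,L)|\ge2\log m.\tag{1}$$

For $J\subseteq\{1,\dots,ML\}$, define

$$\mathrm{Pen}(|J|,m)=11\log|\mathcal C(m,n,L)|+\frac{11}{2}\,|J|\log\frac{25m^2L}{|J|}.\tag{2}$$

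Let $\widehat{\boldsymbol\theta}$ be the value of $\mathbf C\mathbf W^T\mathbf d_{(J)}$ at any minimizer of

$$\|\mathbf a-\mathbf C\mathbf W^T\mathbf d_{(J)}\|^2+\mathrm{Pen}(|J|,m)\tag{3}$$

over $m$, $J$, $\mathbf d\in\mathbb R^{ML}$ and $\mathbf C\in\mathcal C(m,n,L)$. Let $\widehat{\mathbf\Lambda}$ be the corresponding symmetric tensor with zero diagonal, so that

$$\|\widehat{\mathbf\Lambda}-\mathbf\Lambda^*\|^2=2\|\widehat{\boldsymbol\theta}-\boldsymbol\theta^*\|^2.\tag{4}$$

The assumption, the penalty and the estimator are exactly those of Pensky (2019).

## 4. Oracle inequalities for the DSBM

With the minimum taken over the same range as in (3), put

$$R=\min_{m,J,\mathbf d,\mathbf C}\Big\{6\,\|\mathbf C\mathbf W^T\mathbf d_{(J)}-\boldsymbol\theta^*\|^2+4\,\mathrm{Pen}(|J|,m)\Big\}.$$

**Theorem 1.** *Under condition (1), for every tensor $\mathbf\Lambda^*$ of connection probabilities,*

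$$\mathbb E\exp\left(\frac{\|\widehat{\mathbf\Lambda}-\mathbf\Lambda^*\|^2-R}{16}\right)\le2.\tag{5}$$

*Consequently, for every $t>0$,*

$$\mathbb P\left\{\frac{\|\widehat{\mathbf\Lambda}-\mathbf\Lambda^*\|^2}{n^2L}\le\frac{R+16t}{n^2L}\right\}\ge1-2e^{-t},\qquad \frac{\mathbb E\|\widehat{\mathbf\Lambda}-\mathbf\Lambda^*\|^2}{n^2L}\le\frac{R+12}{n^2L}.\tag{6}$$

Theorem 1 of Pensky (2019) is (6) with $38t$, $9e^{-t}$ and $342$ in place of $16t$, $2e^{-t}$ and $12$. It therefore follows in full.

The idea of the proof is as follows. The exponent in (5) is bounded by a concave quadratic function $F$, evaluated at a data-dependent point of an affine space, minus a quarter of the selected penalty. The noise changes the position and the height of the bell $e^F$, but not its width. Hence the height is a nonrandom multiple of the integral, and the integral commutes with the expectation.

**Remark 1 (Why the error need not be split).** For a linear space with orthogonal projection $\mathbf\Pi$, inequality (S.3) below is the familiar bound $\mathbb E\exp\|\mathbf\Pi\boldsymbol\xi\|^2\le2^{k/2}$. Moving the space away from the origin only decreases the Gaussian integral that proves it. The offset between a model and the oracle is usually handled by separate cross terms or by enlarging the model. Here it needs no treatment at all.

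## 5. The lower bounds for the risk for the DSBM

This section is not needed for Theorem 1. Let $\mathcal Z(m,n,n_0,L)$ be the set of clusterings in which at most $n_0$ nodes change class between consecutive instants. Let $\mathcal F$ be the set of DSBM tensors $\mathbf\Lambda$ with clustering in $\mathcal Z(m,n,n_0,L)$ and with at most $s$ nonzero entries in $\mathbf d$. As in Pensky (2019), assume that

$$\mathbf H\mathbf 1=\sqrt L\,\mathbf e_1,\qquad\|\mathbf H^T\boldsymbol\omega\|_\infty\le\|\boldsymbol\omega\|_1/\sqrt L\quad\text{for all }\boldsymbol\omega\in\{0,1\}^L.\tag{7}$$

**Theorem 2.** *Let (7) hold and let $\kappa>0$. Suppose that $m\ge2$, $L\ge2$, $n\ge2m$, $n_0\le n/2$, $\max(3,\kappa m^2)\le s\le ML$ and*

$$s^2\log(2LM/s)\le68LMn^2.\tag{8}$$

*Then, for some $c(\kappa)>0$ depending only on $\kappa$, with the infimum taken over all estimators,*

$$\inf_{\widetilde{\mathbf\Lambda}}\sup_{\mathbf\Lambda\in\mathcal F}\mathbb P_{\mathbf\Lambda}\left\{\|\widetilde{\mathbf\Lambda}-\mathbf\Lambda\|^2\ge c(\kappa)\left(n\log m+n_0L\log\frac{mne}{n_0}+s\log\frac{Lm^2}{s}\right)\right\}\ge\frac14.\tag{9}$$

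Since $m^n\le|\mathcal Z(m,n,n_0,L)|\le m^n(mne/n_0)^{n_0(L-1)}$, Theorem 1 with $\mathcal C=\mathcal Z$ attains this rate.

**Remark 2 (Range of the parameters).** Bound (9) is that of Theorem 3 in Pensky (2019). Her condition $n_0\le\min(\gamma n,\frac43\gamma nm^{-1/9})$, with $\gamma=\min(\kappa,1/2)$, is relaxed to $n_0\le n/2$. On the other hand, we require $m\ge2$ and $3\le s\le ML$. The case $m=1$ must be excluded: averaging the edges at each instant then has risk at most $L/2$, so (9) fails for $n_0=1$ and large $n$. The upper limit $ML$ is the length of $\mathbf d$. We make no claim for $s\le2$.

## 6. Discussion

The proof of Theorem 1 uses little of the network structure, and two extensions require no change in it.

1. **(Dependent edges).** Independence is used only to obtain (S.1). The theorem holds for any noise vector satisfying that inequality.

2. **(Larger penalties).** The form of the penalty is used only to bound the sum (S.4). One may replace (2), in both (3) and $R$, by any larger function of $(|J|,m)$. In particular, an upper bound on $|\mathcal C(m,n,L)|$ may be used in place of its exact value.

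## 7. Supplemental Material: Proofs

### 7.1. Proof of Theorem 1

The function $u\mapsto\log\mathbb Ee^{u\xi_i}$ and its derivative vanish at zero. Its second derivative is the variance of a tilted Bernoulli variable, hence at most $1/4$. By independence, we obtain Hoeffding's bound

$$\mathbb E\exp(\boldsymbol\xi^T\mathbf x)\le\exp(\|\mathbf x\|^2/8),\qquad\mathbf x\in\mathbb R^{NL}.\tag{S.1}$$

Call $\mu=(m,J,\mathbf C)$ a model and write $\mathrm{Pen}_\mu=\mathrm{Pen}(|J|,m)$. Let the minimum defining $R$ be attained at a model $\mu_0$, with $\mathbf C\mathbf W^T\mathbf d_{(J)}$ equal to $\mathbf w$. For every model $\mu$, the set

$$A_\mu=\{\mathbf C\mathbf W^T\mathbf d_{(J)}-\mathbf w:\ \mathbf d\in\mathbb R^{ML}\}$$

is a nonrandom affine space of dimension at most $|J|$. Put $F(\mathbf x)=\boldsymbol\xi^T\mathbf x/2-\|\mathbf x\|^2/16$.

**The basic inequality.** Let $\widehat\mu$ be the selected model and $\mathbf h=\widehat{\boldsymbol\theta}-\mathbf w\in A_{\widehat\mu}$. Minimality in (3) and the triangle inequality give, respectively,

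$$\begin{aligned}\|\widehat{\boldsymbol\theta}-\boldsymbol\theta^*\|^2+\mathrm{Pen}_{\widehat\mu}&\le\|\mathbf w-\boldsymbol\theta^*\|^2+\mathrm{Pen}_{\mu_0}+2\boldsymbol\xi^T\mathbf h,\\ \tfrac14\|\mathbf h\|^2&\le\tfrac12\|\widehat{\boldsymbol\theta}-\boldsymbol\theta^*\|^2+\tfrac12\|\mathbf w-\boldsymbol\theta^*\|^2.\end{aligned}$$

By (4), their sum reads $\frac14(\|\widehat{\mathbf\Lambda}-\mathbf\Lambda^*\|^2-R)\le4F(\mathbf h)-\mathrm{Pen}_{\widehat\mu}$. Therefore

$$\exp\left(\frac{\|\widehat{\mathbf\Lambda}-\mathbf\Lambda^*\|^2-R}{16}\right)\le\sum_\mu e^{-\mathrm{Pen}_\mu/4}\max_{A_\mu}e^F.\tag{S.2}$$

**The maximum is an integral.** Let $A$ be a nonrandom affine space of dimension $k$, with its Lebesgue measure (a unit mass if $k=0$). If $\mathbf x_0$ maximizes $F$ on $A$, then $F(\mathbf x)=F(\mathbf x_0)-\|\mathbf x-\mathbf x_0\|^2/16$ on $A$. Hence $\int_Ae^F=(16\pi)^{k/2}\max_Ae^F$. By (S.1), $\mathbb Ee^{F(\mathbf x)}\le e^{-\|\mathbf x\|^2/32}$, so

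$$\mathbb E\max_Ae^F\le(16\pi)^{-k/2}\int_Ae^{-\|\mathbf x\|^2/32}\,d\mathbf x=2^{k/2}e^{-\mathrm{dist}(\mathbf 0,A)^2/32}\le2^{k/2}.\tag{S.3}$$

**The sum over models.** For $|J|=j\le ML\le m^2L$, formula (2) gives $e^{-\mathrm{Pen}_\mu/4}\le|\mathcal C(m,n,L)|^{-2}(25m^2L/j)^{-j}$. There are at most $(em^2L/j)^j$ such sets $J$; for $j=0$, both powers involving $j$ are read as 1. By (1) and $\sqrt2\,e/25<1/6$,

$$\sum_\mu2^{|J|/2}e^{-\mathrm{Pen}_\mu/4}\le\sum_{m=1}^n\frac1{|\mathcal C(m,n,L)|}\sum_{j\ge0}\left(\frac{\sqrt2\,e}{25}\right)^j\le\frac{\pi^2}6\cdot\frac65<2.\tag{S.4}$$

Relations (S.2)–(S.4) prove (5). Markov's inequality gives the first part of (6). Jensen's inequality gives the second, since $16\log2<12$. ∎

### 7.2. Proof of Theorem 2

Write $x\gtrsim y$ if $x\ge cy$ for some $c>0$ depending only on $\kappa$. Note that $K\ge2$ and $K\gtrsim x\ge1$ imply $\log K\gtrsim\log x$.

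For each term of (9) we give a subfamily of $\mathcal F$, indexed by $\{1,\dots,K\}^p$, for which $p\log K\gtrsim$ that term. Each family satisfies the conditions of Lemma 1 in Section 7.3 with an absolute constant $\delta$. Applying the lemma to the family with the largest $p\log K$ proves the theorem. Below, $\rho$ is the Hamming distance between the indices of two members $\boldsymbol\theta,\boldsymbol\theta'$ of a family.

Fixing the classes of some of the nodes is an idea of Gao *et al.* (2015). The alternation of odd and even instants and the sparse perturbation of $\mathbf D$ are adapted from Pensky (2019).

**The clustering error.** Let $g$ be the largest power of 2 with $g\le m$ and $g(g+1)/2\le s$. Then $g\ge2$. By maximality, $2g>m$ or $g(2g+1)>\kappa m^2$, so $g\gtrsim m$.

Let $\mathbf U$ be the $g\times g$ Kronecker power of $\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. It is symmetric with orthogonal rows, so any two rows differ in $g/2$ places. Set $\mathbf G_{k,k',l}=\frac12+\alpha\mathbf U_{k,k'}$ for $k,k'\le g$, and set all other entries to zero. By (7), $\mathbf d$ has at most $s$ nonzero entries. Only the first $g$ classes will be used.

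Place $[n/(2g)]\ge n/(4g)$ nodes permanently in each of these classes, and call the remaining $n_1\ge n/2$ nodes free. Changing the class of a free node at one instant affects at most $n$ probabilities, each by at most $2\alpha$. At least $n/8$ of its probabilities of connection to the permanent nodes change by exactly $2\alpha$. Thus, if two clusterings differ at $h$ pairs (free node, instant), then

$$\alpha^2nh/2\le\|\boldsymbol\theta-\boldsymbol\theta'\|^2\le4\alpha^2nh.\tag{S.5}$$

*Initial clustering.* Give each free node one of the $g$ classes, constant in time. Here $p=n_1$, $K=g$ and $h=L\rho$, so $p\log K\gtrsim n\log m$. Take $\alpha^2=\log K/(800nL)$.

*Changes in the memberships.* Let $n_0\ge1$, and choose $n_0$ disjoint groups of $b=[n_1/n_0]\ge1$ free nodes. Keep all free nodes in class 1, except that at each even instant at most one node of each group visits another class. These clusterings lie in $\mathcal Z(m,n,n_0,L)$. Here $p=n_0[L/2]$, $K=1+b(g-1)\gtrsim mne/n_0$ and $\rho\le h\le2\rho$. Hence $p\log K\gtrsim n_0L\log(mne/n_0)$. Take $\alpha^2=\log K/(1600n)$.

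In both cases $2\le K\le n^2$, so $\alpha\le1/4$, and (S.5) gives (S.6) with $\delta=1/3200$.

**The nonparametric estimation error.** Fix a clustering, constant in time, whose $m$ class sizes differ by at most one. Since $n\ge2m$, each row of $\mathbf Q$ governs between $n^2/(16m^2)$ and $4n^2/m^2$ pairs of nodes.

Put $k_0=\min(M,[s/2])$ and $r=\max(1,[s/M]-1)$. Then $r\le L$, $k_0(r+1)\le s$ and $k_0r\ge s/3$. Choose $r$ disjoint subsets of $\{1,\dots,L\}$ of size $[L/r]$. Let each of the first $k_0$ rows of $\mathbf D$ be any vector of the form

$$\tfrac12\sqrt L\,\mathbf e_1^T+\alpha\boldsymbol\omega^T,$$

where $\boldsymbol\omega\in\{0,1\}^L$ has at most one 1 in each subset and none elsewhere. Let the other rows be zero. Then $\mathbf D$ has at most $s$ nonzero entries. Here $p=k_0r$ and $K=[L/r]+1\gtrsim Lm^2/s$, so $p\log K\gtrsim s\log(Lm^2/s)$.

Take $\alpha^2=m^2\log K/(2400n^2)$. Since $\mathbf H$ is orthogonal and $\alpha^2\rho\le\|\mathbf D-\mathbf D'\|^2\le2\alpha^2\rho$, condition (S.6) holds with $\delta=1/38400$.

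It remains to check the range of the probabilities. By (7), the entries in the first $k_0$ rows of $\mathbf Q=\mathbf D\mathbf H$ are within $\alpha r/\sqrt L$ of $1/2$. If $r>1$, then $r\le s/M\le L$. As $x^2\log(2L/x)$ increases on $(0,L]$, condition (8) gives

$$r^2\log K\le r^2\log(2L/r)\le(s/M)^2\log(2LM/s)\le136Ln^2/m^2.$$

If $r=1$, the same final bound holds because $\log(L+1)\le L$. Hence $\alpha^2r^2/L\le136/2400<1/16$, and these entries lie in $[1/4,3/4]$. ∎

### 7.3. Proof of a supplementary statement

Counting the points of a ball instead of building a packing set is the approach of Duchi and Wainwright (2013). For general chi-square versions, see Chen, Guntuboyina and Zhang (2016). We prove the case needed above.

**Lemma 1.** *Let $p\ge1$, $K\ge2$ and $\delta>0$. For $z\in\{1,\dots,K\}^p$, let $\mathbb P_z$ be the product Bernoulli law with mean $\boldsymbol\theta_z$. Suppose that each coordinate of $\boldsymbol\theta_z$ either does not depend on $z$ or always lies in $[1/4,3/4]$. Suppose also that, with $\rho$ the Hamming distance,*

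$$\delta\,\rho(z,z')\log K\le\|\boldsymbol\theta_z-\boldsymbol\theta_{z'}\|^2\le\tfrac1{200}\,\rho(z,z')\log K\quad\text{for all }z,z'.\tag{S.6}$$

*Then every estimator $\widetilde{\boldsymbol\theta}$ satisfies $\max_z\mathbb P_z\{\|\widetilde{\boldsymbol\theta}-\boldsymbol\theta_z\|^2\ge\delta p\log K/800\}\ge1/4$.*

**Proof.** Let $E_z=\{\|\widetilde{\boldsymbol\theta}-\boldsymbol\theta_z\|^2<\delta p\log K/800\}$. If both $E_z$ and $E_{z'}$ occur, then $\rho(z,z')<p/200$ by (S.6). Since $(K-1)K^{-6}\le1/64\le0.03\log K$, the number of these events that occur simultaneously is at most

$$\sum_{z'}K^{6(p/200-\rho(z,z'))}=K^{0.03p}\big(1+(K-1)K^{-6}\big)^p\le K^{0.06p}.$$

Fix an index $y$. Taking the product over the coordinates that vary, we have

$$\mathbb E_y\left(\frac{d\mathbb P_z}{d\mathbb P_y}\right)^2=\prod_i\left(1+\frac{(\theta_{z,i}-\theta_{y,i})^2}{\theta_{y,i}(1-\theta_{y,i})}\right)\le\exp\left(\tfrac{16}3\|\boldsymbol\theta_z-\boldsymbol\theta_y\|^2\right)\le K^{0.03p}.$$

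By the Cauchy–Schwarz inequality, $\mathbb P_z(E_z)^2\le K^{0.03p}\,\mathbb P_y(E_z)$. Averaging over $z$ gives

$$\min_z\mathbb P_z(E_z)^2\le K^{-p+0.03p+0.06p}\le2^{-0.91}<(3/4)^2.\qquad∎$$
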